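\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sG}{\mathcal G}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Bs}{Bs}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{\textbf{Effective and exact behavior of multiple linear systems\\
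in any dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold with canonical divisor $K$, let $A$ be
a nef and big divisor, and let $T$ be any divisor. A basic question about the
system $|nA+T|$ is how many points, distinct or not, it separates, and what
prevents it from separating more.

\begin{definition}
A finite subscheme $\Delta\subset X$ is \emph{dependent} for a divisor $L$ if
$H^0(X,L)\to H^0(\Delta,L)$ is not surjective. It is \emph{critical} if it is
dependent and no proper subscheme is. If $D\supset\Delta$ is a closed
subscheme, $\Delta$ is \emph{dependent on $D$} if even
$H^0(D,L)\to H^0(\Delta,L)$ is not surjective. The divisor $L$ is
\emph{$k$-very ample} if no subscheme of degree $\le k+1$ is dependent.
\end{definition}

On a curve of genus $g$ the answer is classical: a divisor $L$ of large degree
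is $k$-very ample exactly when $\deg L\ge 2g+k$.

On a surface the qualitative theory is due to Zariski \cite{Zar}. Tan
\cite{Tan} made it effective, using the method of Reider \cite{Rei} and
Beltrametti--Sommese \cite{BS}. His main theorem says that if
\[
n>k+\frac{((K-T)A+2)^2}{4A^2}-\frac{(K-T)^2}{4},
\]
then a dependent subscheme of minimal degree $\le k$ lies on an effective
divisor $D\neq0$ with
\begin{equation}\label{tan}
TD-D^2-KD\le k,\qquad AD=0.
\end{equation}
The proof rests on Bogomolov's inequality for surfaces.

In dimension $d\ge3$, effective results mostly concern ample $A$. Siu
\cite{Siu1,Siu2} and Demailly \cite{Dem} found an explicit $m_0$ for which
$m_0A$ is very ample, so that $km_0A$ is $k$-very ample. For adjoint systems,
Angehrn and Siu \cite{AS} separate distinct points, and Demailly \cite{Dem}
separates jets with a bound of order $k^d$. The recent work on Fujita's
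conjecture \cite{Han,OAI} deals with freeness and distinct points, and is not
used below. In projective space, small reduced Cayley--Bacharach sets lie on
curves of low degree (Picoco \cite{Pic}, Banerjee \cite{Ban}). Necessary and
sufficient numerical conditions for $k$-very ampleness are known for special
classes, such as toric varieties \cite{DR} and K3 and Enriques surfaces
\cite{Knu}.

In this paper we extend Tan's theorem to every dimension, with the optimal
coefficient of $k$. For ample $A$ we go on to replace the bound by a necessary
and sufficient condition.

From now on $d=\dim X\ge2$. A \emph{curve} is reduced and irreducible. A
\emph{CM curve} is a nonempty scheme of pure dimension one without embedded
points. The \emph{null locus} $N$ of $A$ is the union of the subvarieties $W$
of positive dimension with $A^{\dim W}W=0$. It is a proper closed subset
\cite[\S10.3]{Laz}, and it is empty exactly when $A$ is ample. We call a
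divisor $H$ \emph{admissible} if $H-K$ is nef and $H+P$ is very ample for every
nef divisor $P$; examples are given in \S2. Put
\begin{align*}
e=e(A)&=\min\{\,AC\mid C\not\subset N\text{ a curve}\,\}\ \ge1,\\
t=t(A,H)&=\min\{\,u\in\mathbb Z_{>0}\mid \Bs|uA-H|\subset N\,\},\\
\fM=\fM(A,H)&=13(d+2)^{2d}\,t .
\end{align*}
The finiteness of $t$ comes from Nakamaye's theorem \cite{Nak}. Proposition
\ref{tbound} bounds it by intersection numbers:
\begin{equation}\label{tb}
t\le\big((A+H)^d\big)^{3(6d)^d}.
\end{equation}
This estimate is crude. For ample $A$, Siu \cite{Siu2} gives one whose exponent
has order $2^d$. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be nef and big, let $T$ be any divisor, and let $H$ be admissible with
$H+T$ nef. Let $k\ge1$ and assume that
\[
n\ \ge\ \frac{k}{e(A)}+\fM(A,H).
\]
Let $\Delta$ be critical for $nA+T$, with $\deg\Delta\le k$.
\begin{enumerate}
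\item There is a closed subscheme $D\supset\Delta$, supported on $N$, such that
$\Delta$ is dependent on $D$.
\item If $\dim N\le1$, then $D$ can be taken to be a CM curve with
\[
TD+2\chi(\sO_D)\le k,\qquad AD=0.
\]
\end{enumerate}
\end{theorem}

On a surface, (2) always applies and is exactly \eqref{tan}. In that case Tan's
additive constant is sharper than ours, and the coefficient $1/e$ can be read
off from the remark after his Theorem 4.1. The new cases of Theorem \ref{main}
are those with $d\ge3$.

The coefficient $1/e$ is optimal for \emph{every} $X$, $A$ and $T$. Indeed, if
$C\not\subset N$ and $AC=e$, then for large $n$ any $en+TC+2$ points of
$C\setminus N$ are dependent. The additive term is optimal up to a factor
depending only on $d$, since for $T=-H$ and $k=1$ the conclusion forces
$n\ge t$.

\begin{corollary}
For $n\ge k/e+\fM$, the divisor $nA+T$ is $(k-1)$-very ample if and only if its
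restriction to every closed subscheme supported on $N$ is. In particular it is
$(k-1)$-very ample if $A$ is ample.
\end{corollary}

Our second result shows that the classical criterion for curves decides
$k$-very ampleness in every dimension. Its positivity hypothesis does not
involve $k$. Let $c_d=\big(12(d+2)^d\big)^{d+1}$.

\begin{theorem}\label{exact}
Let $H$ be admissible, let $L$ be a divisor with $L-c_dH$ nef, and let $k\ge0$.
Then $L$ is $k$-very ample if and only if
\begin{equation}\label{crit}
LC\ \ge\ 2p_a(C)+k\qquad\text{for every curve $C$ with }LC<2e(L).
\end{equation}
\end{theorem}

Some restriction on $C$ is necessary, because complete intersections of high
degree violate the inequality. If $A$ is ample and $H+T$ is nef, the theorem
applies to $nA+T$ for all $n\ge(c_d+1)t$, and so gives the best possible $k$
for each such $n$. This function of $n$ is eventually linear.

\begin{corollary}\label{linear}
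Let $A$ be ample. For $n\gg0$, the largest $k$ for which $nA+T$ is $k$-very
ample is
\[
e(A)\,n+\min\{\,TC-2p_a(C)\mid C\text{ a curve},\ AC=e(A)\,\}.
\]
\end{corollary}

In place of Bogomolov's inequality we use the following idea. Take the first
system, in a suitable increasing sequence, whose members through $\Delta$ cut
out at most a curve away from $N$. Vanishing theorems then reduce the problem
to that curve, at a cost proportional to the size of the system. If this cost
is large, then the previous system had a surface in its base locus, so $\Delta$
imposes many conditions on it. By duality these conditions pay for the cost
(see \eqref{pay}).

\section{Known results}

We write $P\preceq Q$ if $Q-P$ is nef. For a closed subscheme $Y\subset X$, let
$h_Y(Q)$ be the rank of $H^0(X,Q)\to H^0(Y,Q)$. We have
\begin{equation}\label{mono}
h_Y(Q)\le h_Y(Q+B)
\end{equation}
whenever a section of $B$ vanishes at no associated point of $Y$, for instance
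when $|B|$ is free. The \emph{base ideal} of $I_Y(M)$ is the image of
$H^0(I_Y(M))\otimes\sO_X(-M)\to\sO_X$. The zero scheme of an ideal $\fb$ is
$V(\fb)$, and $I_W^{(q)}$ denotes a symbolic power.

If $H_0$ is very ample and $K\preceq H_0$, then $(d+3)H_0$ is admissible, by
Kodaira vanishing and Castelnuovo--Mumford regularity. If $A$ is ample, then
$K+(d+1)A$ is nef, and Demailly \cite{Dem} proved that $2K+mA+P$ is very ample
for $P$ nef and $m\ge2+\binom{3d+1}{d}$. Hence $\binom{3d+1}{d}(K+(d+2)A)$ is
admissible.

For multiplier ideals we refer to \cite[Ch.~9]{Laz}.

\begin{theorem}[Nadel, Skoda]\label{nadel}
Let $\fb,\fb_i$ be nonzero ideal sheaves, and let $c_i>0$ be rational.
\begin{enumerate}
\item Let $\mu:X'\to X$ be a log resolution with
$\fb_i\sO_{X'}=\sO(-F_i)$, and let $M_i$ be divisors with $\mu^*M_i-F_i$ nef.
$($This holds if $\fb_i(M_i)$ is globally generated.$)$ If $Q-K-\sum c_iM_i$ is
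ample, then $H^p\big(\sJ(\prod\fb_i^{c_i})(Q)\big)=0$ for $p>0$.
\item $\sJ(\fb^d)\subset\fb$.
\end{enumerate}
\end{theorem}

The next lemma is the usual Cayley--Bacharach duality.

\begin{lemma}\label{dual}
Let $\Delta$ be critical for $L$, and let $\lambda\ne0$ be a linear form on
$H^0(\Delta,L)$ which kills $H^0(X,L)$. Then $\lambda$ kills no nonzero
$\sO_\Delta$-submodule, and for every divisor $Q$,
\[
h_\Delta(Q)+h_\Delta(L-Q)\le\deg\Delta .
\]
\end{lemma}
\begin{proof}
A nonzero submodule killed by $\lambda$ would define a proper dependent
subscheme. So the pairing $\lambda(uv)$ between $H^0(\Delta,Q)$ and
$H^0(\Delta,L-Q)$ is perfect. The images of $H^0(X,Q)$ and $H^0(X,L-Q)$ are
orthogonal for it.
\end{proof}

The remaining two results are needed only for \eqref{tb}.

\begin{theorem}[Ein--Lazarsfeld \cite{EL1}]\label{null}
Let $M$ be ample and let $\fa\neq0$ be an ideal with $\fa(M)$ globally
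generated. There are subvarieties $Z_i$ whose union is the support of $V(\fa)$,
and positive integers $r_i$, such that $\sum r_i\deg_MZ_i\le M^d$ and
$\bigcap I_{Z_i}^{(dr_i)}\subset\fa$.
\end{theorem}

\begin{lemma}[after Siu \cite{Siu1} and Demailly \cite{Dem}]\label{siu}
Let $A$ be nef and big, $H$ very ample, $j\ge1$, and let $W\not\subset N$ be a
subvariety of dimension $p\ge1$. Then $H^0(W,mA-jH)\neq0$ for some $m$ with
\[
1\le m\le p\,(j+H^pW)(A^{p-1}HW)+p+1 .
\]
\end{lemma}
\begin{proof}
Let $\nu:W'\to W$ be a resolution, and put $j'=j+H^pW$ and
$m_1=pj'(A^{p-1}HW)+1$. Since $A^pW\ge1$, Siu's criterion
\cite[2.2.15]{Laz} shows that $\nu^*(m_1A-j'H)$ is big. Write it as the sum of
an ample $\mathbb Q$-divisor and an effective one, $\Xi$. By Nadel vanishing,
$h^0\big(\sJ(\Xi)(K_{W'}+\nu^*(mA-j'H))\big)$ is a polynomial of degree $p$ in
$m\ge m_1$. So it is nonzero for some $m$ with $m_1\le m\le m_1+p$. Finally,
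duality for a general projection of $W$ onto a hypersurface embeds
$\nu_*\omega_{W'}$ in $\sO_W((H^pW-p-2)H)$, hence in $\sO_W((j'-j)H)$.
\end{proof}

\section{Some technical results}

In this section $H$ is admissible. Throughout the rest of the paper we put
\[
a=(d+2)^{d-1}.
\]
The first lemma is a form of the Kawamata--Shokurov tie-breaking argument.

\begin{lemma}\label{restr}
Let $M$ be ample, let $\fb$ be an ideal with $\fb(M)$ globally generated, and
let $W$ be a reduced irreducible component of $V(\fb)$ with $\dim W\ge1$. There
is an ideal $\sJ_0\not\subset I_W$ such that, with $\sJ_1=\sJ_0\cap I_W$,
\[
H^p(\sJ_0(Q))=H^p(\sJ_1(Q))=0\qquad\text{for }p>0,\ Q\succeq K+dM .
\]
Consequently the nonzero ideal $\sG=\sJ_0/\sJ_1\subset\sO_W$ satisfies
$0\le\chi(\sG(Q))\le h_W(Q)$ for these $Q$. If $W$ is a curve, then
\begin{equation}\label{curvebound}
h_W(K+dM+P)\ge PW\qquad\text{for every nef divisor }P .
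\end{equation}
\end{lemma}
\begin{proof}
If $W=X$, take $\sJ_0=\sO_X$. Otherwise let $c$ be the log canonical threshold
of $\fb$ at the generic point of $W$. Then $c\le\operatorname{codim}W\le d-1$.
Let $\mu:X'\to X$ be a log resolution, with
$\fb\sO_{X'}=\sO(-\sum r_EE)$ and $K_{X'/X}=\sum k_EE$. No center
$\mu(E)\ne W$ with $r_E>0$ contains $W$. So there is an effective divisor
$\Theta\not\supset W$ containing all these centers. After further blowing up
over $\Theta$, we may assume that $\mu$ resolves $\Theta$ too. Write
$\mu^*\Theta=\sum\theta_EE$. Each $E$ with $r_E>0$ now has either $\theta_E>0$,
or $\theta_E=0$ and $\mu(E)=W$.

Choose a small rational $\eta>0$ such that $M-\eta\Theta$ is ample and
$cr_E+\eta\theta_E\notin\mathbb Z$ whenever $\theta_E>0$. For
$0<\varepsilon\ll\eta$ put
\[
\sJ_0=\sJ\big(\fb^{c-\varepsilon}\cdot\sO(-\Theta)^\eta\big),\qquad
\sJ_1=\sJ\big(\fb^{c}\cdot\sO(-\Theta)^\eta\big).
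\]
These ideals impose the same condition along each $E$ with $\mu(E)\neq W$. If
$\mu(E)=W$, then $cr_E\le k_E+1$, with equality for at least one such $E$.
Along these divisors $\sJ_0$ imposes nothing, while $\sJ_1$ imposes exactly the
vanishing on $W$. Thus $\sJ_0\not\subset I_W$ and $\sJ_1=\sJ_0\cap I_W$. The
vanishing follows from Theorem \ref{nadel}.

It follows that $\sG(Q)$ has no higher cohomology and that its sections extend
to $X$. This gives the bounds on $\chi$. On a curve,
$\chi(\sG(K+dM+P))=\chi(\sG(K+dM))+PW\ge PW$.
\end{proof}

A subscheme which imposes few conditions has no surface in its base locus.

\begin{lemma}\label{cut}
Let $P_1\succeq H$ and $P_2\succeq0$ be divisors, and let $M=a(P_1+P_2)$. Let
$Y$ be a closed subscheme and $\Sigma\subsetneq X$ a closed subset. Assume that
\[
P_1P_2S>2h_Y(M)\qquad\text{for every irreducible surface }S\not\subset\Sigma .
\]
Then the base ideal $\fb$ of $I_Y(M)$ satisfies
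$\dim(V(\fb)\setminus\Sigma)\le1$.
\end{lemma}
\begin{proof}
For $0\le i\le d-1$ let $M_i=(d+2)^i(P_1+P_2)$, and let $B_i$ be the base locus
of $I_Y(M_i)$. Since $M_0$ is very ample, $B_{i+1}\subset B_i$. We show by
induction that $\dim(B_i\setminus\Sigma)\le d-i$. The case $i=0$ is trivial,
and the case $i=d-1$ is the lemma.

Suppose that the claim holds for some $i\le d-2$ and fails for $i+1$. Then
$B_{i+1}$ contains a component $W\not\subset\Sigma$ of $B_i$ of dimension
$d-i$. Cut $W$ by $d-i-2$ general members of $|M_i|$. We get an irreducible
surface $S\not\subset\Sigma$ which is a component of the base locus of a
subspace of $H^0(M_i)$. Let $\sG\subset\sO_S$ be given by Lemma \ref{restr}.
Put $Q=(d+1)M_i\succeq K+dM_i$ and $\chi(P)=\chi(\sG(Q+P))$. As $\sG$ has rank
one, Lemma \ref{restr} and \eqref{mono} give
\begin{align*}
P_1P_2S&=\chi(P_1+P_2)-\chi(P_1)-\chi(P_2)+\chi(0)\\
&\le h_S(Q+M_0)+h_S(Q)\le 2h_S(M_{i+1}).
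\end{align*}
But $S\subset B_{i+1}$, so $h_S(M_{i+1})\le h_Y(M_{i+1})\le h_Y(M)$. This
contradicts the hypothesis.
\end{proof}

The next lemma removes curves from a scheme which may have excess components of
any dimension. It is in the spirit of \cite{CP} and \cite{EL2}.

\begin{lemma}\label{key}
Let $\Delta$ be critical for $L$. Let $Z\supset\Delta$ be a closed subscheme
and $\Sigma$ a closed subset with $\dim(Z\setminus\Sigma)\le1$. Let $Q$ be a
divisor, and assume that
\begin{enumerate}
\item $H^1(I_Z(L))=0$ and $H^1(\sO_Z(Q))=0$;
\item some $f\in H^0(I_\Delta(L-Q))$ vanishes identically on no curve
$C\subset Z$ with $C\not\subset\Sigma$.
\end{enumerate}
Then $\Delta$ is dependent on a closed subscheme $D\supset\Delta$ supported on
$\Sigma$.
\end{lemma}
\begin{proof}
For large $\nu$, the ideal $\sF=I_\Sigma^\nu I_\Delta\sO_Z$ is supported on the
closure of $Z\setminus\Sigma$. It defines a subscheme $D$ with
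$\Delta\subset D\subset Z$, supported on $\Sigma\cup\Delta$. The sheaf $\sF$
has dimension at most one, and $f:\sF(Q)\to\sF(L)$ has cokernel of finite
length. So $f$ is surjective on $H^1$.

Let $\partial$ denote the connecting maps of the twists of
$0\to\sF\to\sO_Z\to\sO_D\to0$. Given $u\in H^0(D,L)$, write $\partial u=fw$
with $w\in H^1(\sF(Q))$. Since $H^1(\sO_Z(Q))=0$, we have $w=\partial v$ with
$v\in H^0(D,Q)$. Then $u-fv$ extends to $Z$, hence to $X$, and it agrees with
$u$ on $\Delta$. So $H^0(D,L)$ and $H^0(X,L)$ have the same image in
$H^0(\Delta,L)$, and $\Delta$ is dependent on $D$.

A point of $\Delta$ outside $\Sigma$ would be isolated in $D$. The common image
would then contain the whole stalk at that point, contrary to Lemma
\ref{dual}. Hence $D$ is supported on $\Sigma$.
\end{proof}

The following is the ``automatic adjunction'' of Catanese, Franciosi, Hulek and
Reid \cite{CFHR}. We include the proof in the form we need.

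\begin{lemma}\label{adj}
Let $\Delta$ be critical for $L$, and dependent on a subscheme $Z$ of dimension
at most one. Then $\Delta$ is dependent on a CM curve $\Gamma$ with
$\Delta\subset\Gamma\subset Z$ and
\[
L\Gamma+2\chi(\sO_\Gamma)\le\deg\Delta .
\]
\end{lemma}
\begin{proof}
Let $\sI=I_\Delta\sO_Z$, and let $\lambda\neq0$ be a linear form on
$H^0(\Delta,L)$ killing $H^0(Z,L)$. It is induced by a linear form on
$H^1(\sI(L))$, that is, by a nonzero map $\varphi:\sI(L)\to\omega_Z$ to the
dualizing sheaf. The image $\sE$ of $\varphi$ has no nonzero subsheaf of finite
length. So its annihilator defines a CM curve $\Gamma$, and
$\sE\subset\mathcal Hom(\sO_\Gamma,\omega_Z)=\omega_\Gamma$.

The quotients $\sE$ and $\sI\sO_\Gamma(L)$ of $\sI(L)$ are pure and agree away
from $\Delta$. Hence they are equal. Thus $\lambda$ factors through
$H^0(\Delta\cap\Gamma,L)$ and kills $H^0(\Gamma,L)$. Since $\Delta$ is
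critical, $\Delta\subset\Gamma$. The sheaves $\sO_\Gamma$ and $\omega_\Gamma$
have the same length at each generic point, so $\omega_\Gamma/\sE$ has finite
length. Therefore
\[
L\Gamma+\chi(\sO_\Gamma)-\deg\Delta=\chi(\sE)\le\chi(\omega_\Gamma)
=-\chi(\sO_\Gamma).\qedhere
\]
\end{proof}

The last two lemmas are used for Theorem \ref{exact}. In the first one it is
essential that $\theta M$ need not be integral.

\begin{lemma}\label{euler}
Let $M$ be nef, and let $\fb$ be an ideal with $\fb(M)$ globally generated and
$\dim V(\fb)\le1$. Let $\theta>0$ be rational. Then every CM curve
$\Gamma\subset Z=V(\sJ(\fb^\theta))$ satisfies
\[
\chi(\sO_\Gamma)\ge-(3H+\theta M)\Gamma .
\]
\end{lemma}
\begin{proof}
Let $\mu:X'\to X$ be a log resolution obtained by blowing up over $V(\fb)$, and
write $\fb\sO_{X'}=\sO(-F)$. Choose a small general effective
$\mathbb Q$-divisor $F_0$, supported on $F$, with $\mu^*H-F_0$ ample. Then
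$F'=\theta F+F_0$ has three properties: $\mu^*(\theta M+H)-F'$ is ample;
$\lfloor F'\rfloor=\lfloor\theta F\rfloor$; and for each $u\in(0,1]$ at most
one component of $F$ has an integral coefficient in $uF'$.

As $u$ goes from $0$ to $1$, the ideals
$\mu_*\sO(K_{X'/X}-\lfloor uF'\rfloor)$ decrease from $\sO_X$ to
$\sJ(\fb^\theta)$. The corresponding $R^1\mu_*$ vanish, by the relative
Kawamata--Viehweg theorem. So $\sO_Z$ has a finite filtration with quotients
$\mu_*\sL$, where $E$ is the component jumping at $u$ and
\[
\sL=\sO_E(K_{X'/X}-\lfloor uF'\rfloor+E)
\equiv K_E+\{uF'\}|_E-(\mu^*K+uF')|_E .
\]

Choose a line bundle $R$ on $Z$ of degree $\lceil(2H+\theta M)C\rceil$ on each
curve $C\subset Z$. This is possible, because a local hypersurface transversal
to $C$ at a general point gives a Cartier divisor on $Z$ of degree one on $C$
and zero on the other curves. Suppose that $\mu_*\sL$ is supported on a curve
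$C$. Then $C=\mu(E)$, and $\deg R|_C\ge(K+u(\theta M+H))C$. So
$\mu^*(R|_C)-(\mu^*K+uF')|_E$ is ample on $E$. Kawamata--Viehweg vanishing
gives $H^1(E,\sL\otimes\mu^*(R|_C))=0$, hence $H^1(\mu_*\sL\otimes R)=0$ by the
Leray sequence. Therefore $H^1(Z,R)=0$, and so $H^1(\Gamma,R)=0$. By
Riemann--Roch,
$0\le\chi(R|_\Gamma)\le\chi(\sO_\Gamma)+(3H+\theta M)\Gamma$.
\end{proof}

\begin{lemma}\label{thick}
Let $q\ge1$.
\begin{enumerate}
\item If $\Delta$ is finite, then $\deg V(I_\Delta^q)\le q^d\deg\Delta$.
\item If $C$ is a curve, $Y=V(I_C^{(q)})$ and $M$ is nef, then
\[
h_Y(M)\le q^d\big(MC+q(d+1)HC+1\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In local coordinates we have an ideal $I$ of finite colength $l$ in
$\mathbb C[z_1,\dots,z_d]$. The initial ideal of $I^q$ contains $w^q$ for every
monomial $w$ in the initial ideal of $I$. These powers generate an ideal of
colength $q^dl$.

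(2) Filter the sections of $M$ by their order along $C$. Taking leading terms
gives $h_Y(M)\le\sum_{i<q}h^0(C,S^i\Omega_X(M)|_C)$. The bundle
$T_X(K+dH)=\Omega_X^{d-1}(dH)$ is globally generated, so $\Omega_X|_C$ embeds
in $\sO_C(K+dH)^{\oplus d}$. Hence $\bigoplus_{i<q}S^i\Omega_X(M)|_C$ embeds in
a sum of at most $q^d$ line bundles, each of degree at most $MC+q(d+1)HC$.
\end{proof}

\section{Effective and exact bounds}

We prove Theorem \ref{main} in a more general form, which allows $k$ to grow
quadratically with $n$. Theorem \ref{main} is the case $x=e$, in which no
curves $C_i$ occur; note that $AC=0$ for every curve $C\subset N$ when
$\dim N\le1$.

\begin{theorem}\label{general}
Let $A$ be nef and big, and let $H$ be admissible with $H+T$ nef. Let $x\ge e$
be a real number, let $r=\lceil x/e\rceil$, and assume that
\[
n\ge \frac kx+r\,\fM .
\]
Let $\Delta$ be critical for $L=nA+T$, with $\deg\Delta\le k$. Then $\Delta$ is
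dependent on a closed subscheme $D\supset\Delta$ supported on the union of $N$
and finitely many curves $C_i\not\subset N$ with $AC_i<x$. If $\dim N\le1$,
then $D$ can be taken to be a CM curve with $LD+2\chi(\sO_D)\le k$.
\end{theorem}
\begin{proof}
Put $B=tA-H$, and let $\fa$ be the base ideal of $|B|$, so that $V(\fa)$ is
supported on $N$. Put
\[
j=4dar,\qquad s=daj+3,\qquad M_m=a(jH+mA)\quad(m\ge0).
\]
Since $da\ge8$,
\begin{equation}\label{const}
3st+2da\le13d^2a^2rt\le r\,\fM .
\end{equation}

\emph{Step 1: the choice of a system.} Let $S\not\subset N$ be an irreducible
surface. A general member of $|H|$ cuts $S$ in a curve not contained in $N$, so
$HAS\ge e$. Thus $(jH)(mA)S\ge4damx$. Also $h_\Delta(M_m)\le k$. By Lemma
\ref{cut}, for large $m$ the base locus of $I_\Delta(M_m)$ has dimension at
most one outside $N$. Let $m\ge0$ be the \emph{least} integer with this
property. Let $M=M_m$, let $\fb$ be the base ideal of $I_\Delta(M)$, and put
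\[
Q=dM+stA,\qquad n'=n-3st-2dam .
\]
If $m\ge1$, then the hypothesis of Lemma \ref{cut} fails for $M_{m-1}$, so
$h_\Delta(M_{m-1})\ge2da(m-1)x$. As $Q-M_{m-1}\succeq H$ is very ample, we get
$h_\Delta(Q)\ge2da(m-1)x$. This last inequality is trivial for $m=0$. Now Lemma
\ref{dual}, \eqref{const} and the hypothesis on $n$ give
\begin{equation}\label{pay}
h_\Delta(L-Q)\ \le\ k-2da(m-1)x\ \le\ n'x .
\end{equation}
In particular $n'\ge0$.

\emph{Step 2: a section through $\Delta$.} Direct computation gives
\begin{equation}\label{decomp}
L-Q=K+dM+P+2sB,\qquad P=n'A+T-K+6H\succeq n'A+4H .
\end{equation}
There are finitely many curves $C\subset V(\fb)$ not contained in $N$, and each
is a component of $V(\fb)$. Let $\Sigma$ be the union of $N$ and those with
$AC<x$. For each of the others, \eqref{mono}, \eqref{curvebound} and
\eqref{pay} give
\[
h_C(L-Q)\ge h_C(K+dM+P)\ge PC>n'x\ge h_\Delta(L-Q).
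\]
So some section of $I_\Delta(L-Q)$ is nonzero on $C$. A general section $f$ is
then nonzero on every curve of $V(\fb)$ not contained in $\Sigma$.

\emph{Step 3: vanishing.} Let $Z$ be defined by $\sJ(\fa^s\fb^d)$. Since
$\sJ(\fa^s\fb^d)\subset\sJ(\fb^d)\subset\fb\subset I_\Delta$, we have
$\Delta\subset Z$. Also $Z$ is supported on $N\cup V(\fb)$. The divisors $Q-K$,
\begin{align*}
Q-K-sB-dM&=sH-K,\\
L-K-sB-dM&=(2st+dam)A+P-3H
\end{align*}
are ample, the last one by \eqref{decomp}. Hence $H^1(X,Q)$, $H^2(I_Z(Q))$ and
$H^1(I_Z(L))$ vanish. The first two give $H^1(\sO_Z(Q))=0$. Lemma \ref{key} now
produces $D$. If $\dim N\le1$, then $\dim D\le1$ and we apply Lemma \ref{adj}.
\end{proof}

\begin{remark}
Tan's theorem also has a case $k=0$, which concerns $H^1$. Its analogue is
easier. Let $Z_0=V(\sJ(\fa^3))$, a fixed scheme supported on $N$. By Theorem
\ref{nadel}, $H^p(X,nA+T)\cong H^p(Z_0,nA+T)$ for $p>0$ and $n\ge3t$. If
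$\dim N\le1$ and this group is nonzero for $p=1$, duality gives a nonzero map
$\sO_{Z_0}(nA+T)\to\omega_{Z_0}$. As in Lemma \ref{adj}, its image defines a CM
curve $D$ with $AD=0$ and $TD+2\chi(\sO_D)\le0$.
\end{remark}

We turn to the exact criterion.

\begin{proof}[Proof of Theorem \ref{exact}]
Put $\ell=e(L)\ge c_d$, and
\[
q=12da,\qquad j=q^{d+1},\qquad M=a(jH+L),\qquad\theta=d/q .
\]
Then $\theta M=(jH+L)/12$. Since $c_d\ge j+36$,
\begin{equation}\label{sixth}
3H+\theta M\preceq L/6 .
\end{equation}
Every irreducible surface $S$ has $(jH)LS\ge j\ell$. So Lemmas \ref{cut} and
\ref{euler} give the following statement.

\smallskip
$(*)$ \emph{Let $Y$ be a closed subscheme with $2h_Y(M)<j\ell$, and let $\fb$
be the base ideal of $I_Y(M)$. Then $Z=V(\sJ(\fb^\theta))$ has dimension at
most one, and $\chi(\sO_\Gamma)\ge-L\Gamma/6$ for every CM curve
$\Gamma\subset Z$.}
\smallskip

\emph{Sufficiency.} Assume \eqref{crit}. Applied to a curve of degree $\ell$,
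it gives $k\le\ell$. Suppose that $\Delta$ is critical with
$\deg\Delta\le k+1$. For $Y=V(I_\Delta^q)$, Lemma \ref{thick} gives
$2h_Y(M)\le2q^d(\ell+1)<j\ell$, so $(*)$ applies. We have $\Delta\subset Z$,
because $\sJ(\fb^\theta)\subset\sJ(I_\Delta^d)\subset I_\Delta$. By
\eqref{sixth} the divisor $L-K-\theta M$ is ample, so $H^1(I_Z(L))=0$. Hence
$\Delta$ is dependent on $Z$. Lemma \ref{adj} gives a CM curve
$\Gamma\subset Z$ with
\[
\tfrac23L\Gamma\le L\Gamma+2\chi(\sO_\Gamma)\le k+1\le\ell+1 .
\]
Thus $L\Gamma<2\ell$. By the definition of $\ell$, the scheme $\Gamma$ is
irreducible and generically reduced. Having no embedded points, it is a curve.
The middle inequality now reads $L\Gamma\le2p_a(\Gamma)+k-1$, contrary to
\eqref{crit}.

\emph{Necessity.} Let $C$ be a curve with $LC<2\ell$. We first bound its genus.
Since $L\succeq jH$, we have $MC\le2aLC$ and $q(d+1)HC+1\le aLC$. For
$Y=V(I_C^{(q)})$, Lemma \ref{thick} gives
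\[
2h_Y(M)\le6aq^d\,LC<12aq^d\ell\le j\ell ,
\]
so $(*)$ applies. The order of $\fb$ along $C$ is at least $q$, and
$\theta q=d>\operatorname{codim}C$, so $C\subset Z$. Hence
$p_a(C)\le1+LC/6\le LC/4$.

Let $\nu:C'\to C$ be the normalization, let $g$ be its genus, and let
$\mathfrak d$ be the conductor divisor on $C'$. By \cite[Ch.~IV]{Ser},
\[
\deg\mathfrak d\le2(p_a(C)-g),\qquad
\omega_C\subset\nu_*\omega_{C'}(\mathfrak d),\qquad
\nu_*\sO_{C'}(-\mathfrak d)\subset\sO_C .
\]
As $LC\ge4p_a(C)$, the divisor $\nu^*L-K_{C'}-2\mathfrak d$ has degree at least
$g$, so it has a nonzero section. This section gives an injection
$\omega_C\to\sO_C(L)$. Its image is $I_\Delta\sO_C(L)$ for a finite
$\Delta\subset C$ with
\[
\deg\Delta=\chi(\sO_C(L))-\chi(\omega_C)=LC+2-2p_a(C).
\]
We have $H^1(\omega_C)\ne0$, whereas $H^1(\sO_C(L))=0$ because
$LC>2p_a(C)-2$. So $\Delta$ is dependent. If $L$ is $k$-very ample, then
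$\deg\Delta\ge k+2$, which is \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Let $L=nA+T$, and choose $b$ with $-bA\preceq T\preceq bA$. Then
$(n-b)AC\le LC\le(n+b)AC$ for every curve $C$. So for $n\gg0$, the curves with
$LC<2e(L)$ include all those with $AC=e(A)$, and they all have $AC\le2e(A)$.
Curves of bounded degree form a bounded family, so the numbers $TC-2p_a(C)$
which occur lie in a finite set independent of $n$. Hence for $n\gg0$ the
minimum of $LC-2p_a(C)$ over these curves is attained at a curve with
$AC=e(A)$. Now apply Theorem \ref{exact}.
\end{proof}

It remains to bound $t$. We use a descending induction on the base locus,
modelled on the proofs of the effective Matsusaka theorem
\cite{Siu1,Dem,Siu2}, and we do not try to optimize it.

\begin{proposition}\label{tbound}
Let $A$ be nef and big, let $H$ be admissible, and let $\sigma=(A+H)^d$. Then
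$t(A,H)\le\sigma^{3(6d)^d}$.
\end{proposition}
\begin{proof}
Call a coherent sheaf \emph{nef} if every invertible quotient of its pullback
to a smooth projective curve has nonnegative degree. Globally generated sheaves
are nef. Quotients, extensions, and twists by nef divisors of nef sheaves are
nef.

Let $u\ge1$ be such that $|uA-H|\neq\emptyset$, and let $\fa$ be the base
ideal of this system. Put $M=uA+H$, $\delta=d\,M^d$ and $R=\delta^4A-H$. All
the numbers $A^iH^{d-i}$ are positive, so $u\le M^d$ and
$\delta\ge d2^d\ge2d+4$. In particular $\fa(R)$ is nef.

\smallskip
\emph{Claim. For each component $W\not\subset N$ of $V(\fa)$, there is an ideal
$\fc\supset\fa$ with $\fc\not\subset I_W$ and $\fc(R)$ nef.}
\smallskip

If $W$ is a point, let $\fc$ equal $\sO_X$ at $W$ and $\fa$ elsewhere. Assume
that $\dim W\ge1$, and apply Theorem \ref{null}. The variety $W$ is one of the
$Z_i$. Each $Z_i\ne W$ lies on a member of $|(\deg_HZ_i)H|$ not containing
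$W$, namely a general cone. Multiplying powers of these, we find a divisor
$G\in|\delta H|$ with $G\not\supset W$ and $I_GI_W^\delta\subset\fa$.

Let $\sJ_0$, $\sJ_1$ and $\sG$ be given by Lemma \ref{restr} for $\fa$, $M$ and
$W$. By Castelnuovo--Mumford regularity, their twists by $(2d+1)M$ are globally
generated. Put $j=(2d+3)\delta$. Since $\deg_MW\le M^d$, we have
$j+\deg_HW\le\delta^2$, and Lemma \ref{siu} gives a nonzero section $g$ of
$\sO_W(mA-jH)$ with $m\le(d-1)\delta^2M^d+d$. Hence $(2d+1)u+m\le\delta^3$.

Define $\sJ_1\subset\fg\subset\sJ_0$ by letting $\fg/\sJ_1$ be the image of
$g:\sG(jH-mA)\to\sG$, and put
\[
\fc_i=\fa+I_G\,\sJ_1^{\,i}\,\fg^{\delta-i}\qquad(0\le i\le\delta).
\]
Then $\fc_0\not\subset I_W$ and $\fc_\delta=\fa$. For $i<\delta$, the sheaf
$\fc_i/\fc_{i+1}$ is a quotient of
$\sO(-\delta H)\otimes\sJ_1^{\otimes i}\otimes\sG(jH-mA)^{\otimes(\delta-i)}$.
So it is globally generated after twisting by
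\[
\delta H+\delta(2d+1)M+(\delta-i)(mA-jH)\ \preceq\ \delta^4A-\delta H\
\preceq\ R .
\]
Thus $\fc_0(R)$ is a successive extension of nef sheaves. This proves the
claim.

Let $\fc$ now be the sum of $\fa$ and the ideals given by the claim. Then
$\fc(R)$ is nef. On a log resolution with $\fc\sO_{X'}=\sO(-F)$, the divisor
$\mu^*R-F$ is therefore nef. By Theorem \ref{nadel}, the sheaf
$\sJ(\fc^{d+3})(\delta^5A-H)$ is $0$-regular with respect to $H$, hence
globally generated. So $\Bs|\delta^5A-H|$ is contained in $V(\fa)$, and
contains no component $W\not\subset N$ of $V(\fa)$.

Replacing $u$ by $u'=\delta^5$ thus lowers the dimension of the base locus
outside $N$, as long as that set is nonempty. Since
$\delta\le du^d\sigma\le(u\sigma)^d$, we have $u'\sigma\le(u\sigma)^{6d}$. By
Lemma \ref{siu} with $W=X$, we can start from some
$u\le d(1+H^d)A^{d-1}H+d+1\le\sigma^2$. After at most $d$ steps the base locus
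lies in $N$.
\end{proof}

\begin{example}
Let $\pi:X\to\mathbb P^d$ be the double cover branched along a smooth
hypersurface $\{F=0\}$ of degree $2b$, where $b>2d-2$, and let
$A=\pi^*\sO(1)$. A curve with $AC=1$ maps isomorphically onto a line on which
$F$ is a square. Being a square on a given line is a condition of codimension
$b$, so for general $F$ there is no such curve, and $e=2$. The curves with
$AC=2$ are then the preimages of lines, of arithmetic genus $b-1$, and possibly
smooth rational curves over conics. By Corollary \ref{linear}, for $n\gg0$,
\[
nA\text{ is $k$-very ample}\iff k\le2(n-b+1).
\]
If instead $F$ is a square on some line, then $e=1$ and the condition becomes
$k\le n$. For $d=2$ these are the surfaces on which Tan showed that his bound
for very ampleness is sharp. His theorem gives $(n-b+1)$-very ampleness, which
for general $F$ and large $n$ is exactly half of the true order.
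\end{example}

\begin{thebibliography}{99}
\bibitem{AS} U. Angehrn and Y.-T. Siu, Effective freeness and point separation
for adjoint bundles, Invent. Math. 122 (1995), 291--308.
\bibitem{Ban} I. Banerjee, Error terms for the motives of discriminant
complements and a Cayley--Bacharach theorem, arXiv:2403.07272.
\bibitem{BS} M. Beltrametti and A. J. Sommese, Zero cycles and $k$th order
embeddings of smooth projective surfaces, Sympos. Math. 32 (1991), 33--48.
\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid, Embeddings of
curves and surfaces, Nagoya Math. J. 154 (1999), 185--220.
\bibitem{CP} M. Chardin and P. Philippon, R\'egularit\'e et interpolation,
J. Algebraic Geom. 8 (1999), 471--481.
\bibitem{Dem} J.-P. Demailly, Effective bounds for very ample line bundles,
Invent. Math. 124 (1996), 243--261; see also arXiv:alg-geom/9410022.
\bibitem{DR} S. Di Rocco, Generation of $k$-jets on toric varieties,
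Math. Z. 231 (1999), 169--188.
\bibitem{EL1} L. Ein and R. Lazarsfeld, A geometric effective Nullstellensatz,
Invent. Math. 137 (1999), 427--448.
\bibitem{EL2} L. Ein and R. Lazarsfeld, Cayley--Bacharach theorems with excess
vanishing, arXiv:1909.08493.
\bibitem{Han} J. Han, A linear bound for Fujita's freeness conjecture,
arXiv:2609.01574.
\bibitem{Knu} A. L. Knutsen, On $k$th-order embeddings of K3 surfaces and
Enriques surfaces, Manuscripta Math. 104 (2001), 211--237.
\bibitem{Laz} R. Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer,
2004.
\bibitem{Nak} M. Nakamaye, Stable base loci of linear series, Math. Ann. 318
(2000), 837--847.
\bibitem{OAI} OpenAI, Fujita's freeness conjecture, preprint, September 2026,
github.com/openai/math.
\bibitem{Pic} N. Picoco, Geometry of points satisfying Cayley--Bacharach
conditions and applications, arXiv:2201.01665.
\bibitem{Rei} I. Reider, Vector bundles of rank 2 and linear systems on
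algebraic surfaces, Ann. of Math. 127 (1988), 309--316.
\bibitem{Ser} J.-P. Serre, Algebraic Groups and Class Fields, Springer, 1988.
\bibitem{Siu1} Y.-T. Siu, An effective Matsusaka big theorem, Ann. Inst.
Fourier 43 (1993), 1387--1405.
\bibitem{Siu2} Y.-T. Siu, A new bound for the effective Matsusaka big theorem,
Houston J. Math. 28 (2002), 389--409.
\bibitem{Tan} S.-L. Tan, Effective behavior of multiple linear systems,
arXiv:math/0312078.
\bibitem{Zar} O. Zariski, The theorem of Riemann--Roch for high multiples of an
effective divisor on an algebraic surface, Ann. of Math. 76 (1962), 560--615.
\end{thebibliography}

\end{document}
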